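\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem (splitting criteria)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\cO{\mathcal O}
\newcommand\cA{\mathcal A}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cP{\mathcal P}
\newcommand\sE{\mathscr E}
\newcommand\sV{\mathscr V}
\newcommand\sW{\mathscr W}
\newcommand\cEnd{\mathcal{E}\!\mathit{nd}}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\reg{reg}
\DeclareMathOperator\dv{div}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title[Splitting along partially ample divisors]
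{A short proof of the splitting criteria along partially ample divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Halic's three criteria for the splitting of a vector bundle in terms of its restriction to a $q$-ample divisor. For the criterion involving a very general divisor, we glue sections on a finite union of divisors. This replaces the passage to the geometric generic fibre and the analytic descent of the original proof. The other two criteria are obtained for arbitrary effective divisors, by means of a Lefschetz theorem for the Picard group of a $q$-ample divisor in a $2$-split variety.
\end{abstract}

\maketitle

\section*{Introduction}

A vector bundle \emph{splits} if it is a direct sum of line bundles. By a theorem of Horrocks \cite{hor}, splitting on $\mathbb P^n$, $n\ge3$, is detected on a hyperplane. Bakhtary \cite{bak} extended this to ample divisors in varieties whose line bundles have no first and second cohomology. Halic \cite{hal} then weakened ampleness to $q$-ampleness (Definition \ref{def:q}). As in \cite{hal}, a variety $X$ is called \emph{$s$-split} if $H^j(X,\cM)=0$ for $1\le j\le s$ and all $\cM\in\Pic(X)$.

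We prove the main theorem of \cite{hal} in the following form.

\begin{mainthm}
Let $X$ be a smooth complex projective variety of dimension $n\ge3$, let $\cL\in\Pic(X)$ be $q$-ample, and let $D\in|d\cL|$ with $d\ge1$. Let $\sV$ be a vector bundle on $X$ and put $\sE=\cEnd(\sV)$. Under each of the following hypotheses, $\sV$ splits if and only if its restriction $\sV_D$ does.
\begin{enumerate}
\item[(a)] $q\le n-2$, and $H^1(D,\sE_D\otimes\cL_D^{-a})=0$ for all $a\ge d$.

For $q\le n-3$ this vanishing holds whenever $d\ge\lambda\reg(\sE)+\mu$. Here $\reg$ is the regularity with respect to a fixed ample, globally generated $\cO_X(1)$, and $\lambda,\mu$ depend only on $X,\cO_X(1),\cL$.
\item[(b)] $q\le n-4$, and $X$ is $2$-split.
\item[(c)] $q\le n-4$, $X$ is $1$-split, $\cL$ is globally generated, and $D$ lies in a certain dense Zariski open subset of $|\cL|$, which depends on $\sV$.
\end{enumerate}
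\end{mainthm}

The statement in \cite{hal} has further hypotheses: in (a), that $q\le n-3$ and $D$ is reduced or irreducible; in (b), that $D$ is smooth; in (c), that $D$ is very general. We refer to the arXiv version throughout. Its triviality criteria are separate results and are not treated here.

The main simplification concerns (c), which has the longest proof in \cite{hal}; see \cite{hal-a,hal-q} for related results in higher codimension. That proof descends to a countable field, splits the bundle on the geometric generic divisor, and spreads the splitting over an analytic ball in $|\cL|$. It then computes the Picard group of this family, descends a filtration to an analytic open subset of $X$, and restricts it to a thickening of $D$. We use instead one reduced divisor $Y=D_1+\dots+D_m$, with $\sV$ split on each $D_i\in|\cL|$. Gluing finitely many sections shows that $\sV_Y$ is a successive extension of line bundles. For large $m$, the definition of $q$-ampleness makes these extensions split and lets the splitting lift to $X$. Two devices in the gluing are taken from \cite[\S3]{hal}: starting with a maximal summand, and comparing sections on triple intersections with a reference divisor. The use of reducible divisors of high degree is familiar from Mehta and Ramanathan \cite{mr}.

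For (a) we shorten the argument of \cite[\S1]{hal}. Reading off eigenvalues at a single point removes the need to compute $H^0(\cO_D)$, and with it the hypotheses on $D$.

Part (b) needs an additional argument. It is announced in \cite{hal} for $q$-ample divisors, but \cite[\S2]{hal} treats only those which are $q$-positive (a stronger, curvature condition) or relatively ample. In those cases $\Pic(X)\cong\Pic(D)$ follows from classical Lefschetz theorems such as \cite{bott}. For a smooth $(n-4)$-ample divisor, the cokernel of $\Pic(X)\to\Pic(D)$ is finite \cite[Theorem A]{dfl} but may be non-zero. An example is the exceptional divisor of the blow-up of $\mathbb P^9$ along the Veronese threefold (cf.\ \cite[Example 4.3]{dfl}). Proposition \ref{prop:pic} shows that the cokernel vanishes when $X$ is $2$-split. This is the one step that is longer than its counterpart in \cite{hal}, and it is not needed for the divisors treated there.

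The appendix states the general results that we quote: the topological Lefschetz theorems of Ottem and Sommese, and Totaro's uniform vanishing. We keep the notation $X,n,\sV,\sE$ of the theorem. A subscript denotes restriction, and only the implication from $D$ to $X$ requires proof.

\section{The lifting principle}\label{sct:lift}

\begin{lemma}\label{lm:lift}
Let $Y\subset X$ be a non-zero effective divisor with $H^1(X,\sE(-Y))=0$. If $\sV_Y$ splits, then $\sV$ splits.
\end{lemma}

\begin{proof}
Write $\sV_Y=\ell_1\oplus\dots\oplus\ell_r$. The endomorphism which multiplies $\ell_j$ by $j$ lifts to some $h\in H^0(X,\sE)$. The coefficients of $\det(t-h)$ are regular functions on $X$, hence constant. Evaluation at a point of $Y$ gives $\det(t-h)=(t-1)\cdots(t-r)$. So $\sV$ is the direct sum of the line bundles $\ker(h-j)$.
\end{proof}

\begin{proof}[Proof of part \textup{(a)}]
By hypothesis, $H^1(X,\sE(-(j+1)D))\to H^1(X,\sE(-jD))$ is onto for all $j\ge1$. These groups vanish for $j\gg0$ by \eqref{eq:serre}, so $H^1(X,\sE(-D))=0$. As $D\ne0$ by \eqref{eq:meet}, Lemma \ref{lm:lift} applies.

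Now let $q\le n-3$. The bundle $\sE$ is self-dual, and $\reg(\sE)\ge0$ because $\det\sE$ is trivial. Theorem \ref{thm:unif}, with $\cG=\omega_X$, and Serre duality give $H^i(X,\sE\otimes\cL^{-a})=0$ for $i=1,2$ and $a\ge\lambda\reg(\sE)+\mu$. The restriction sequence of $D$ yields $H^1(D,\sE_D\otimes\cL_D^{-a})=0$ for the same values of $a$.
\end{proof}

\section{Splitting along a fixed divisor: extension of line bundles}\label{sct:fixed}

In this section $X$ is $2$-split and $D$ is an effective $(n-4)$-ample divisor, possibly singular or non-reduced. The restriction sequence gives
\begin{equation}\label{eq:h1}
H^1(D,\cM_D)=0\quad\text{for all }\cM\in\Pic(X).
\end{equation}

\begin{proposition}\label{prop:pic}
Every line bundle $\ell$ on $D$ extends to $X$.
\end{proposition}

Following Grothendieck \cite{sga2}, we pass through the formal completion $\hat X$ of $X$ along $D$. A dimension count takes the place of his algebraization theorem.

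\begin{proof}
\textit{Claim 1.} There are $N\ge1$, $\cM\in\Pic(X)$, and an extension $\hat\ell$ of $\ell$ to $\hat X$, such that $\hat\ell^N\cong\cM_{\hat X}$.

Since $H^2(\cO_X)=0$ and $H^1(\cO_D)=0$, the exponential sequences show that $\Pic(X)\to H^2(X,\mathbb Z)$ is surjective and $\Pic(D)\to H^2(D,\mathbb Z)$ is injective. By Theorem \ref{thm:lef}(i), the cokernel of $H^2(X,\mathbb Z)\to H^2(D,\mathbb Z)$ is finite. Hence $\ell^N\cong\cM_D$ for some $N$ and $\cM$. In suitable frames, the transition functions of $\ell$ are $N$-th roots, on $D$, of those of $\cM$. These roots lift uniquely to $\hat X$ by Hensel's lemma, and by uniqueness the lifts form a cocycle. This proves the claim.
\smallskip

Choose a very ample $\cA\in\Pic(X)$ such that $\cA(D)$ and $\cA_D\otimes\ell^{\pm1}$ are very ample. Take general divisors $Z_\pm\in|\cA_D\otimes\ell^{\pm1}|$ on $D$. Then $Z=Z_+\cap Z_-$ is a Cartier divisor on $Z_+$, and it is Cohen--Macaulay of pure dimension $n-3$.
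\smallskip

\noindent\textit{Claim 2.} For all $\cP\in\Pic(X)$, one has $h^1(D,\ell\otimes\cP)\le h^0(Z,\cA\otimes\cP)$.

Restriction to $Z_+$ and multiplication by the equation of $Z_-$ give a commutative square
\[
\begin{array}{ccc}
H^1(D,\ell\otimes\cP)&\longrightarrow&H^1(D,\cA\otimes\cP)\\[.5ex]
\big\downarrow&&\big\downarrow\\[.5ex]
H^1(Z_+,\ell\otimes\cP)&\longrightarrow&H^1(Z_+,\cA\otimes\cP).
\end{array}
\]
The left arrow is injective, because $H^1(D,\cA^{-1}\otimes\cP)=0$ by \eqref{eq:h1}. The upper right group also vanishes by \eqref{eq:h1}. So $H^1(D,\ell\otimes\cP)$ embeds in the kernel of the bottom arrow, and this kernel is a quotient of $H^0(Z,\cA\otimes\cP)$.
\smallskip

\noindent\textit{Claim 3.} For $k\gg0$, the line bundle $\hat\ell\otimes\cA^k$ has a non-zero section $\sigma$ on $\hat X$.

Put $b_j=h^1(D,\ell\otimes\cA^k(-jD))$, for $j,k\ge1$. By Claim 2 and Serre duality on $Z$,
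\[
b_j\le h^0\big(Z,\cA^{k+1}(-jD)\big)=h^{n-3}\big(Z,\omega_Z\otimes\cA^{-k-1}(jD)\big).
\]
Theorem \ref{thm:unif}, with $\cG=\omega_Z$, gives an integer $c\ge1$, independent of $k$, such that $b_j=0$ for $j\ge ck$. For $j<ck$, multiplication by the $j$-th power of a general section of $\cA(D)$ gives $b_j\le h^0(Z,\cA^{k+1+j})=O(k^{n-3})$. Thus $\sum_jb_j=O(k^{n-2})$, whereas $h^0(D,\ell\otimes\cA^k)$ grows like $k^{n-1}$.

The obstruction to lifting a section of $\hat\ell\otimes\cA^k$ from $jD$ to $(j+1)D$ lies in a space of dimension $b_j$. So the sections on $D$ which lift to $ckD$ form a subspace of codimension at most $\sum_jb_j$. This subspace is non-zero for $k\gg0$, and beyond $ckD$ there are no obstructions. The claim follows.
\smallskip

By \eqref{eq:serre} for $i=0,1$, the section $\sigma^N$ is the restriction of some $s\in H^0(X,\cM\otimes\cA^{kN})$. For a closed point $x\in D$, the noetherian local ring $\cO_{\hat X,x}$ has the same completion as $\cO_{X,x}$. It is therefore regular, hence a factorial domain; in particular $s\ne0$. Square-free elements of $\cO_{X,x}$ stay square-free in $\cO_{\hat X,x}$, because reduced varieties are analytically reduced.

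By \eqref{eq:meet}, each component of $\dv(s)$ contains a point $x\in D$, and $s$ is a unit times an $N$-th power in $\cO_{\hat X,x}$. So every multiplicity of $\dv(s)$ is divisible by $N$; write $\dv(s)=NH$. By factoriality, at each $x\in D$ the section $\sigma$ is a unit times a local equation of $H$. Hence $\hat\ell\otimes\cA^k\cong\cO_X(H)_{\hat X}$, and $\cA^{-k}(H)$ extends $\ell$.
\end{proof}

\begin{proof}[Proof of part \textup{(b)}]
If $\sV_D$ splits, then each $\sE_D\otimes\cL_D^{-a}$ is a direct sum of line bundles. Its first cohomology vanishes by Proposition \ref{prop:pic} and \eqref{eq:h1}, so part (a) applies.
\end{proof}

\section{Splitting along a general divisor: finite unions}\label{sct:general}

This section is independent of Section \ref{sct:fixed}. We assume that $\cL$ is globally generated and $(n-4)$-ample.

\begin{definition}
Divisors $D_1,\dots,D_m\in|\cL|$ are \emph{transverse} if they are smooth and $Y=D_1+\dots+D_m$ is a reduced divisor with simple normal crossings. For distinct indices we write $D_{ij}=D_i\cap D_j$ and $D_{ijk}=D_{ij}\cap D_k$.
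\end{definition}

For transverse divisors, apply Corollary \ref{cor:lef} to $D_i\subset X$ and to $D_{ij}\subset D_i$. It shows that $D_i$ and $D_{ij}$ are connected, and that
\[
\Pic(X)\xrightarrow{\ \sim\ }\Pic(D_i)\hookrightarrow\Pic(D_{ij}).
\]
Moreover $D_{ijk}\ne\emptyset$, by \eqref{eq:meet}. For $\cM\in\Pic(X)$, put $\deg\cM=\cM\cdot\cL^2\cdot\cO_X(1)^{n-3}$. This is the degree of $\cM$ on every $D_{ij}$. Since a non-zero effective divisor on $D_{ij}$ has positive degree, we obtain
\begin{equation}\label{eq:deg}
\deg\cM\le0,\quad\cM\not\cong\cO_X\quad\Longrightarrow\quad H^0(D_{ij},\cM)=0.
\end{equation}

\begin{lemma}\label{lm:glue}
Let $D_1,\dots,D_m$ be transverse, and let $\cF$ be a vector bundle on their union $Y$ which splits on each $D_i$. Write $\cF_{D_1}\cong(\cM_1\oplus\dots\oplus\cM_r)_{D_1}$ with $\cM_\alpha\in\Pic(X)$. Then $\cF$ is a successive extension of the line bundles $(\cM_\alpha)_Y$, in a suitable order.
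\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Fix a splitting on each $D_i$, taking the given one on $D_1$, and regard the summands as elements of $\Pic(X)$. Among all these summands pick one of largest degree, say on $D_o$. After twisting $\cF$, we may assume that it is $\cO_X$. All summands then have degree at most zero.

Call a section of $\cF_{D_i}$ \emph{constant} if it lies in the sum of the trivial summands. By \eqref{eq:deg}, every section of $\cF$ on $D_{ij}$ is the restriction of a constant section on $D_i$. In particular, it is zero as soon as it vanishes at one point.

Choose a constant section $v_o\ne0$ on $D_o$. For $i\ne o$, let $v_i$ be the constant section on $D_i$ which agrees with $v_o$ on $D_{oi}$; it vanishes nowhere. For distinct $i,j\ne o$, the section $v_i-v_j$ on $D_{ij}$ vanishes on $D_{oij}\ne\emptyset$, so it is zero. The sequence
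\[
0\to\cO_Y\to\bigoplus_i\cO_{D_i}\to\bigoplus_{i<j}\cO_{D_{ij}}
\]
is exact, as one checks monomial by monomial in formal coordinates adapted to $Y$. Hence the $v_i$ glue to a nowhere vanishing section $v$ of $\cF$.

On each $D_i$, the vector bundle $\cF/\cO_Yv$ is isomorphic to the chosen direct sum with one trivial summand deleted. The induction hypothesis applies to it.
\end{proof}

\begin{theorem}\label{thm:finite}
Let $X$ be $1$-split, and suppose that $\sV$ splits on each of $m$ transverse divisors $D_1,\dots,D_m\in|\cL|$. Let $\sW$ be a split bundle on $X$ with $\sW_{D_1}\cong\sV_{D_1}$. Then $\sV$ splits, provided that
\begin{equation}\label{eq:m}
H^1(X,\sE\otimes\cL^{-m})=0\quad\text{and}\quad H^2(X,\cEnd(\sW)\otimes\cL^{-m})=0.
\end{equation}
\end{theorem}

\begin{proof}
Let $Y=D_1+\dots+D_m\in|m\cL|$. As $X$ is $1$-split, $H^1(X,\cEnd(\sW))=0$, so the second condition gives $H^1(Y,\cEnd(\sW)_Y)=0$. Thus all the extensions in Lemma \ref{lm:glue}, for $\cF=\sV_Y$, are trivial, and $\sV_Y$ splits. By the first condition and Lemma \ref{lm:lift}, so does $\sV$.
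\end{proof}

\begin{proof}[Proof of part \textup{(c)}]
Let $\Sigma\subset|\cL|$ be the set of divisors on which $\sV$ splits. Suppose that $\Sigma$ is Zariski dense. By Bertini's theorem we can choose $D_1,D_2,\dots\in\Sigma$ one after another, so that $D_1,\dots,D_m$ are transverse for every $m$. Fix $\sW$ using $D_1$. Then \eqref{eq:m} holds for $m\gg0$ by \eqref{eq:serre}, so $\sV$ splits.

Consequently, if $\sV$ does not split, then $|\cL|\setminus\overline\Sigma$ is a dense open set of divisors on which it does not split either. If $\sV$ splits, take all of $|\cL|$.
\end{proof}

\begin{remark}
In \cite[\S3]{hal}, very general points of $|\cL|$ are described as those which are generic over a countable, algebraically closed field of definition $\Bbbk\subset\mathbb C$ of $X,\cL,\sV$. They all belong to the open set above. Indeed, $\overline\Sigma$ is stable under $\operatorname{Aut}(\mathbb C/\Bbbk)$, hence defined over $\Bbbk$.
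\end{remark}

\appendix

\section{About $q$-ample line bundles}

\begin{definition}[cf.\ \cite{tot}]\label{def:q}
Let $q\ge0$. A line bundle $\cL$ on a projective scheme is \emph{$q$-ample} if each coherent sheaf $\cF$ satisfies $H^i(\cF\otimes\cL^m)=0$ for $i>q$ and $m\gg0$. A divisor is $q$-ample if its line bundle is.
\end{definition}

The property passes to positive powers and to closed subschemes. For a vector bundle $\cF$ on $X$, Serre duality gives
\begin{equation}\label{eq:serre}
H^i(X,\cF\otimes\cL^{-m})=0\quad\text{for }i<n-q\text{ and }m\gg0.
\end{equation}
On a projective variety $T$ one has $H^{\dim T}(T,\cO_T(-k))\ne0$ for $k\gg0$, so $\cO_T$ is not $q$-ample when $\dim T>q$. Therefore
\begin{equation}\label{eq:meet}
\text{an effective $q$-ample divisor meets every closed subvariety of dimension $>q$.}
\end{equation}

\begin{theorem}\label{thm:lef}
Let $D$ be an effective $q$-ample divisor on a smooth, connected, complex projective variety $T$ of dimension $e$.
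\begin{enumerate}
\item[(i)] \textup{(Ottem \cite[Corollary 5.2]{ott})} The restriction $H^i(T,\mathbb Q)\to H^i(D,\mathbb Q)$ is bijective for $i<e-q-1$ and injective for $i=e-q-1$.
\item[(ii)] \textup{(Sommese \cite[Proposition 1.16]{som})} If $\cO_T(D)$ is globally generated, the same holds with integer coefficients.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:lef}
In case \textup{(ii)}, let $D$ be smooth. If $q\le e-3$, then $D$ is connected and $\Pic(T)\to\Pic(D)$ is injective. If $q\le e-4$, this map is bijective.
\end{corollary}

\begin{proof}
By the Hodge decomposition, $H^i(\cO_T)\to H^i(\cO_D)$ is bijective, respectively injective, in the range given by the theorem. Apply the five lemma to the exponential sequences of $T$ and $D$.
\end{proof}

The next statement is a standard form of Totaro's uniform vanishing theorem. Part (c) does not use it.

\begin{theorem}\label{thm:unif}
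Let $\cL$ be $q$-ample on $X$, let $\cA$ be ample and globally generated, and let $\cG$ be a coherent sheaf. There are constants $\lambda,\mu$ such that, for every $t\ge0$ and every vector bundle $\cF$ which is $t$-regular with respect to $\cA$,
\[
H^i(X,\cF\otimes\cG\otimes\cL^a)=0\quad\text{for }i>q\text{ and }a\ge\lambda t+\mu.
\]
\end{theorem}

\begin{proof}
By \cite[Theorem 6.2]{tot} (stated for an arbitrary ample $\cA$ in \cite[\S2.2]{gk}), there is $\lambda>0$ such that $H^i(X,\cA^{-j}\otimes\cL^a)=0$ for $i>q$, $j\ge1$, $a\ge\lambda j$. By \cite[Corollary 3.2]{ara}, a $t$-regular sheaf has a left resolution whose $p$-th term is a sum of copies of $\cA^{-t-pR}$, where $R=\max\{1,\reg_\cA(\cO_X)\}$.

Fix $t_0\ge1$ such that $\cG$ is $t_0$-regular. Since $\cF$ is locally free, the tensor product of the resolutions of $\cF$ and $\cG$ resolves $\cF\otimes\cG$. Its $p$-th term is a sum of copies of $\cA^{-t-t_0-pR}$. Only the terms with $p\le n$ matter for cohomology, so we may take $\mu=\lambda(t_0+nR)$.
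\end{proof}

\end{document}
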